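\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\thr}{thr}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Bayesian Opinion Exchange Is PSPACE-Hard on Average\\
  and EXP-Complete in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

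\begin{document}
\maketitle

\begin{abstract}
  Bayesian agents on a network receive conditionally independent signals about
  a binary state and keep telling their neighbors which state they find more
  likely. Hązła, Jadbabaie, Mossel and Rahimian proved that computing these
  announcements is $\PSPACE$-hard in the worst case. Their hard observation
  histories have exponentially small probability, and they asked what happens
  for likely ones.

  We show that the problem stays $\PSPACE$-hard when the signals are drawn
  from the model. There are undirected networks of $N$ agents in which a
  Bayesian agent learns the state with probability
  $1-\exp(-N^{\Omega(1)})$, but no efficient algorithm with the same
  observations guesses it with probability $1/2+N^{-1+\eps}$, unless
  $\PSPACE=\BPP$. The exponent $-1$ is optimal.

  We also prove that predicting the eventual consensus is $\EXP$-complete,
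  and that convergence can take $2^{\Omega(N)}$ rounds, which matches the
  known upper bound up to the constant in the exponent. Both statements hold
  with high probability over the signals.
\end{abstract}

\section{Introduction}

\paragraph{Background}
The theory of rational opinion exchange grew out of Aumann's agreement
theorem~\cite{Aum76} and the dialogues of Geanakoplos and
Polemarchakis~\cite{GP82}. In its network version~\cite{GK03}, an agent
watches only her neighbors, and must work out what their behavior says about
the agents she cannot see.

Hązła, Jadbabaie, Mossel and Rahimian showed that this inference is
$\NP$-hard~\cite{HJMR21} and, in fact, $\PSPACE$-hard~\cite{HJMR19}, even if
the agent's belief is promised to be exponentially close to zero or one. These
are worst-case results. The histories used in~\cite{HJMR19} almost never
occur, so the theorem leaves room for an efficient agent who does essentially
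as well as a Bayesian one. That paper asks whether even $\NP$-hardness can be
shown for signals that arise with non-negligible probability. It also leaves
open whether the exponential bound on the convergence time can be improved,
and whether exponential space is needed to compute an action. We answer these
three questions.

\paragraph{Our model and results}
We work in the \emph{binary action model} of~\cite{HJMR19}. A uniformly random
bit $\theta$ is hidden from $N$ agents, who get private signals that are
independent given $\theta$. In every round each agent announces her best guess
for $\theta$ and sees the guesses of her neighbors.

Our main result is that Bayesian reasoning is $\PSPACE$-hard on average over
the signals. We construct networks in which one agent learns $\theta$ almost
surely, and in which it is $\PSPACE$-hard to guess $\theta$, or her action,
from her observations with probability $1/2+N^{-1+\eps}$. This is nearly the
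strongest statement possible, because such an agent can always reach
$1/2+\Omega(1/N)$ by copying a well-chosen neighbor. If
$\PSPACE\not\subseteq\Ppoly$, the hardness holds for one explicit sequence of
networks, even after unlimited preprocessing of the network.

We then turn to the long run. An action at time $t$ can be computed in space
polynomial in $t$ and the size of the network, so the problem
of~\cite{HJMR19} is $\PSPACE$-complete. The limiting action, however, is
$\EXP$-complete, with the same kind of gap between beliefs near zero and
beliefs near one. In particular, no polynomial-time algorithm computes it, and
this needs no complexity assumption. Finally, we give networks in which, with
high probability, nearly everybody announces one opinion for $2^{\Omega(N)}$
rounds, and everybody ends up with the other.

\paragraph{Proof idea}
We make the agents evaluate a quantified Boolean circuit on typical signals.
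Each gate draws its conclusion from a rare alarm that did \emph{not} go off.
The gates err only in one direction, and errors do not spread from one gate to
the next. We use the output of the circuit as a mask that hides the meaning of
many weak signals. For the long-run results, the circuit instead defines an
exponentially large matrix. Two agents cross out its rows and columns, round
after round, as each sees that the other has not yet changed her mind.

\paragraph{Related literature}
The closest work is~\cite{HJMR19}, and we borrow several of its devices:
auxiliary signals that shift an agent's threshold and are cancelled further
on, layered networks in which every agent has one significant time, and a
chain of observers who each miss some of the variables. Our probe gadget is a
relative of the way its evaluation agent enters the clauses. The new elements
are the gates with exact one-sided error, the mask, and the control of an
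undirected network over unbounded time.

Efficient algorithms are known for trees~\cite{KT11}, for Gaussian signals
with revealed beliefs~\cite{MOT16}, and for approximate agreement between two
agents~\cite{Aar05}. Liu~\cite{Liu26} proves average-case hardness, assuming
$\BPP\ne\mathsf{SZK}$, for a single decision maker whose signal comes from an
arbitrary sampling circuit. In our setting the signals are conditionally
independent bits, and the difficulty is created by other rational agents.

Convergence to agreement is due to~\cite{GK03, RSV09}, and the bound of $N2^N$
rounds follows from~\cite{Gea94}. For two agents with arbitrarily correlated
information, long dialogues have been known since~\cite{GP82}. Bedaywi,
Emmons, Haghtalab and Russell~\cite[Proposition~6.4]{BEHR26} recently showed
that lasting agreement on an action can take time linear in the number of
possible observations. Our slow example uses the same kind of unraveling. The
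difficulty is to produce it with only $O(N)$ conditionally independent bits,
in an undirected network whose other agents are also rational. Our encoding of
computation by deleting rows and columns is in the spirit of Anderson and
Mayr's $\mathsf{P}$-completeness proof for high-degree subgraphs~\cite{AM84}.

\paragraph{Organization of the paper}
Section~\ref{sec:model} defines the model and states the results.
Section~\ref{sec:gadgets} builds the gadgets shared by all the reductions.
Average-case hardness is proved in Section~\ref{sec:average}, $\EXP$-hardness
in Section~\ref{sec:exp}, and the convergence lower bound in
Section~\ref{sec:time}. Section~\ref{sec:upper} proves the upper bounds, and
Section~\ref{sec:conclusion} lists open problems.

\section{The model and our results}
\label{sec:model}

\subsection{Binary action model}

A \emph{network} $\Pi$ is a directed graph on $N$ agents, together with signal
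probabilities. An agent \emph{observes} her out-neighbors. The network is
\emph{undirected} if observation is mutual. The state $\theta\in\{0,1\}$ is
uniform, and $\Pr_b$ denotes probability given $\theta=b$. An agent $v$ either
has no signal, or has a signal $S(v)\in\{0,1\}$ with rational probabilities
$p_b(v):=\Pr_b[S(v)=1]$, where $0<p_0(v)<p_1(v)<1$. Given $\theta$, the signals
are independent. A vector of all the signals is a \emph{configuration}.

The \emph{history} $H(u,t)$ lists the actions that agent $u$ observed at times
$0,\ldots,t-1$. Her \emph{view} at time $t$ consists of the history and her
own signal. Her \emph{belief} $\mu(u,t)$ is the probability of $\theta=1$
given the view. Her \emph{action} $A(u,t)$ is $1$ if $\mu(u,t)>1/2$ and $0$
otherwise; this is the tie-breaking rule of~\cite{HJMR19}. The network and the
rules are common knowledge, so all actions are functions of the configuration.

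The \emph{ratio} of a nonempty set $E$ of configurations is
$\lambda(E):=\Pr_1[E]/\Pr_0[E]$. An agent's \emph{cell} is the set of
configurations that would give her the view she has. She acts $1$ exactly when
her cell has ratio greater than $1$. Ratios of conditions on disjoint sets of
signals multiply. For a disjoint union $E=\bigcup_i E_i$ they average:
\begin{align}
  \label{eq:avg}
  \lambda(E)=\sum_i\frac{\Pr_0[E_i]}{\Pr_0[E]}\,\lambda(E_i)\;.
\end{align}
For any rationals $\alpha>1>\beta>0$ there is a signal with
$\lambda(S=1)=\alpha$ and $\lambda(S=0)=\beta$, namely
$p_0=(1-\beta)/(\alpha-\beta)$ and $p_1=\alpha p_0$. In both states it
satisfies
\begin{align}
  \label{eq:rare}
  \Pr\nolimits_b[S=0]\le\frac{\alpha-1}{1-\beta}\;,\qquad
  \Pr\nolimits_b[S=1]\le\frac{\alpha(1-\beta)}{\alpha-1}\;.
\end{align}

On a connected undirected network all beliefs are eventually constant, and all
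agents settle on the same action (see Proposition~\ref{prop:upper}). We call
this action the \emph{consensus}, and write $\mu(u,\infty)$ for the final
belief of $u$.

\subsection{Our results}

The main theorem says that the observer's history encodes $\theta$ under a
mask, and that the mask is the value of a quantified Boolean formula.

\begin{theorem}
  \label{thm:average}
  For every $\eps\in(0,1)$ there are $c>0$ and a polynomial-time reduction
  with the following properties. Its input is a quantified Boolean formula
  $\Phi(\xi)$ with a possibly empty list $\xi$ of free variables. Its output
  is an undirected network with $N$ agents, an agent $u$ without a signal, a
  time $t\le N$, and circuits sampling two distributions $\cD_0,\cD_1$, such
  that:
  \begin{enumerate}[(i)]
  \item All signal probabilities lie in $[1/N,1-1/N]$, and all signal values
    have ratios in $[1/2,2]$.
  \item With probability at least $1-\exp(-N^c)$ we have
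    $|\mu(u,t)-\theta|\le\exp(-N^c)$.
  \item All actions that $u$ observes before time $t-1$ are $0$. Given
    $\theta$, the vector of actions she observes at time $t-1$ is within total
    variation distance $\frac12N^{-1+\eps}$ of $(\xi,Z)$, where $\xi$ is
    uniform and $Z$ is drawn from $\cD_{\theta\oplus\Phi(\xi)}$.
  \end{enumerate}
\end{theorem}

Say that an algorithm \emph{succeeds} on $(\Pi,u,t)$ if, given these data and
$H(u,t)$, it outputs $\theta$ with probability at least $1/2+N^{-1+\eps}$. The
probability is over the state, the signals and the coins of the algorithm.

\begin{corollary}
  \label{cor:average}
  Fix $\eps\in(0,1)$.
  \begin{enumerate}[(a)]
  \item Unless $\PSPACE=\BPP$, no randomized polynomial-time algorithm
    succeeds on all the instances of Theorem~\ref{thm:average}.
  \item There is a sequence $(\Pi_n,u_n,t_n)$ of such instances, constructible
    in time polynomial in $n$, such that no family of polynomial-size circuits
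    succeeds for all large $n$, unless $\PSPACE\subseteq\Ppoly$.
  \end{enumerate}
  Both statements also hold if the goal is to output $A(u,t)$ rather than
  $\theta$.
\end{corollary}

\subsection{Limiting behavior}

\begin{theorem}
  \label{thm:exp}
  Let $L\in\EXP$, and let $L(w)\in\{0,1\}$ indicate whether $w\in L$. From $w$
  and a unary integer $k\ge1$, each of the following can be computed in
  polynomial time:
  \begin{enumerate}[(a)]
  \item A connected undirected network whose consensus equals $L(w)$ with
    probability at least $1-2^{-k}$.
  \item A connected undirected network, an agent $u$, and a configuration in
    which $|\mu(u,\infty)-L(w)|\le2^{-k}$.
  \end{enumerate}
\end{theorem}

\begin{theorem}
  \label{thm:time}
  There are constants $c,C>0$ and arbitrarily large connected undirected
  networks in which the following holds with probability at least $1-2^{-cN}$.
  All but $C$ agents act $1$ at every time from $C$ to $2^{cN}$, and the
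  consensus is $0$.
\end{theorem}

The next proposition shows that these lower bounds are essentially tight. Its
proof is routine, and the convergence and agreement statements in (c) are
known~\cite{Gea94, GK03, RSV09}.

\begin{proposition}
  \label{prop:upper}
  The following hold in every network.
  \begin{enumerate}[(a)]
  \item There is a polynomial-time rule that guesses $\theta$ from the view of
    $u$ at time $t$ and is correct with probability at least
    $\frac12+\frac1N\left(\Pr[A(u,t)=\theta]-\frac12\right)$.
  \item The belief $\mu(u,t)$ can be computed from the view in space
    polynomial in $t$ and the size of $\Pi$.
  \item No belief changes after time $N2^N$, and the final beliefs can be
    computed from the configuration in exponential time. If the network is
    connected and undirected, all final actions are equal.
  \end{enumerate}
\end{proposition}

Thus computing an action from a view is $\PSPACE$-complete, and computing the
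consensus from a configuration is $\EXP$-complete.

\begin{remark}
  In Theorem~\ref{thm:average} every signal is weak, in the sense that
  $p_1(v)-p_0(v)$ is small. This cannot be avoided. The rule in
  Proposition~\ref{prop:upper}(a) is at least as accurate as each single
  signal within distance $t$ of $u$.
\end{remark}

\subsection{Main proof ideas}

The basic problem is negation. An optimal guess is never negatively correlated
with $\theta$, so no agent can always announce the opposite of her neighbor.
But she can do so almost always. Let $g$ be a bit and $y$ a signal that is
rarely $0$. Suppose that an agent knows $g$ and is told that $y\vee g=1$. If
$g=1$, she learns nothing about $y$. If $g=0$, she learns that $y=1$, which is
evidence for $\theta=1$. When this evidence outweighs that of $g$ itself, her
belief is decreasing in $g$. If she knows only some of the variables that
determine $g$, her belief measures the fraction of their extensions with
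$g=0$. This gives us quantifiers, and later it gives us the row and column
sums of a matrix.

To obtain Theorem~\ref{thm:average}, we make many copies of a circuit that
outputs $w\oplus\Phi(\xi)$, each with its own weak bit $w$. The copies share
their auxiliary signals. Hence the evidence in the weak bits accumulates, and
the evidence in the auxiliary signals does not.

For Theorems~\ref{thm:exp} and~\ref{thm:time}, the agents who evaluate the
circuit must give nothing further away for an exponentially long time. As soon
as each of them has done her job, we show her a dominant signal in favor of
$\theta=1$. Two special agents also see a second signal that cancels it, so
they alone remain sensitive to small pieces of evidence.

\section{Gadgets: Evaluating quantified circuits}
\label{sec:gadgets}

In this section $O(x)$ denotes a quantity whose absolute value is at most $x$
times an absolute constant.

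\paragraph{Test circuits}
We first work in a model in which every node acts once. A \emph{test circuit}
is an acyclic graph whose nodes $v$ have levels $\lev(v)\ge0$. The nodes on
level $0$ are \emph{sources}, and their values are private signals. Every
other node is a \emph{test}. It has \emph{parents} on lower levels and a
threshold $\tau>0$. Its cell is the event that its parents take the values
they have, and its value is $1$ exactly when the ratio of this cell exceeds
$\tau$. A test is \emph{plain} if $\tau=1$, and a circuit is plain if all its
tests are. Every non-constant node $v$ satisfies
\begin{align}
  \label{eq:positive}
  \lambda(v=1)>1>\lambda(v=0)\;.
\end{align}
For a source this is our convention. For a test, \eqref{eq:avg} gives
$\lambda(v=1)>\tau\ge\lambda(v=0)$, and also shows that $1$ lies strictly
between these two ratios. Again by \eqref{eq:avg}, a plain test is not
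identically $1$.

\paragraph{Quantified circuits}
A \emph{quantified circuit} has variables $x=(x_1,\ldots,x_\nu)$ and gates, all
of which lead to one output gate. Each node $g$ computes a Boolean function
$g^*(x)$, and a variable computes itself. There are two kinds of gates:
\begin{itemize}
\item A \emph{NAND gate} $h$ with inputs $g_1,\ldots,g_d$, $d\ge1$, computes
  $h^*=\lnot(g_1^*\wedge\cdots\wedge g_d^*)$.
\item A \emph{quantifier gate} $h$ for $x_i$ has one input $g_1$ and computes
  $h^*=\lnot\exists x_i\,g_1^*$.
\end{itemize}
The \emph{size} $n$ is the total number of variables, gates and wires. Every
quantified Boolean formula is computed by a quantified circuit of linear size.

Fix such a circuit and rational parameters $0<\eta\le c_0/n$ and
$0<4\delta\le\rho\le1$, where $c_0\le1/100$ is a small enough absolute
constant. We build a test circuit with two kinds of sources. Each variable is
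a source with
\begin{align}
  \label{eq:variable}
  \tfrac12-\eta^2\delta\le p_0<p_1\le\tfrac12+\eta^2\delta\;.
\end{align}
Each gate $h$ gets a \emph{noise source} $y_h$ with
\begin{align*}
  \Pr\nolimits_0[y_h=0]=\eta_0:=\eta\;,\qquad
  \Pr\nolimits_1[y_h=0]=\eta_1:=\eta(1-\delta)\;.
\end{align*}
Then, for every assignment $x$ and gate $h$,
\begin{align}
  \label{eq:ratios}
  \lambda(x)=1+O(n\eta^2\delta)\;,\quad
  \lambda(y_h=0)=1-\delta\;,\quad
  1+\eta\delta<\lambda(y_h=1)<1+2\eta\delta\;.
\end{align}
Put $\tilde g:=g^*(x)\wedge y_g$ if $g$ is a gate, and $\tilde g:=g$ if $g$ is
a variable. For a gate $h$ with inputs $g_1,\ldots,g_d$, let $Q_h$ be the event
that $y_h\vee\tilde g_i=1$ for all $i$. For a nonempty set $X$ of assignments,
let $\pi_h(X)$ be the fraction of $x\in X$ such that $g_i^*(x)=0$ for some $i$.

\begin{claim}
  \label{cl:read}
  $\lambda(\{x\in X\}\cap Q_h)=1+\eta\delta\big(\pi_h(X)+O(n\eta)\big)$.
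\end{claim}

\begin{proof}
  Fix $x$. Let $\phi_b$ be the probability, given $x$ and $\theta=b$, that some
  $\tilde g_i$ is $0$. Then $\Pr_b[Q_h\mid x]=1-\eta_b\phi_b$, so
  \begin{align*}
    \frac{\Pr_1[Q_h\mid x]}{\Pr_0[Q_h\mid x]}
    =1+\frac{\eta\delta\phi_1+\eta(\phi_0-\phi_1)}{1-\eta\phi_0}\;.
  \end{align*}
  If some $g_i^*(x)$ is $0$, then $\phi_0=\phi_1=1$. Otherwise
  $\phi_b=1-(1-\eta_b)^{d'}$, where $d'\le n$ is the number of distinct gates
  among the inputs, and hence $\phi_1\le n\eta$ and
  $0\le\phi_0-\phi_1\le n\eta\delta$. In both cases, multiplying by
  $\lambda(x)$ gives the claim for $X=\{x\}$. The general case follows from
  \eqref{eq:avg}, since the weights are proportional to
  $\Pr_0[\{x\}\cap Q_h]=2^{-\nu}(1+O(n\eta))$.
\end{proof}

\paragraph{Probe and gate gadgets}
Let $h$ be a gate at depth $i$, where variables have depth $0$. We add the
following tests.
\begin{itemize}
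\item For each input $g$ of $h$, a \emph{probe} on level $2i-1$. Its parents
  are $y_h$ and $g$, and its threshold is $1-\delta$.
\item A test, also called $h$, on level $2i$, with threshold
  $1+\frac34\eta\delta$. Its parents are the probes of $h$ and all the
  variables, except that a quantifier gate does not see the variable it
  quantifies.
\end{itemize}

\begin{claim}
  \label{cl:gate}
  In every configuration, the probe of $h$ for the input $g$ has value
  $y_h\vee\tilde g$, and the test $h$ has value $\tilde h=h^*(x)\wedge y_h$.
\end{claim}

\begin{proof}
  We use induction on depth, so assume that each input $g$ has value
  $\tilde g$. This value is independent of $y_h$ given $\theta$, and it is not
  identically $1$.

  Consider a probe. If $y_h=0$, the ratio of its cell is $1-\delta$ times the
  ratio of the observed value of $g$. By \eqref{eq:positive} the probe outputs
  $\tilde g$. This is also true if $\tilde g$ is identically $0$, since the
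  ratio then equals the threshold. Now let $y_h=1$. As $\tilde g$ depends only
  on $x$ and $y_g$, equations \eqref{eq:avg} and \eqref{eq:ratios} bound the
  ratio of the cell from below by
  \begin{align*}
    (1+\eta\delta)\big(1-O(n\eta^2\delta)\big)(1-\delta)>1-\delta\;.
  \end{align*}
  So the probe outputs $1$.

  Next consider the test $h$. If one of its probes is $0$, then $y_h=0$
  throughout its cell. By \eqref{eq:avg} and \eqref{eq:ratios}, the ratio is at
  most $(1-\delta)(1+O(n\eta\delta))<1$, and the test outputs $0$. If all its
  probes are $1$, its cell is $\{x\in X\}\cap Q_h$, where $X$ consists of the
  one or two assignments that agree with the variables it sees. We have
  $\pi_h(X)=1$ if $h^*(x)=1$, and $\pi_h(X)\le1/2$ otherwise. By
  Claim~\ref{cl:read}, the test outputs $h^*(x)$.

  It follows that the output is $h^*(x)$ when $y_h=1$, and that it is $0$ when
  $h^*(x)=0$. In the remaining case $y_h=0$ and $h^*(x)=1$. Then some input has
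  $\tilde g\le g^*(x)=0$, its probe is $0$, and the output is $0$.
\end{proof}

Note that the value of the test $h$ does not depend on the noise at any other
gate.

\paragraph{Removing the thresholds}
Let $D\le2n$ be the top level. Write $\tau_i$ for the common threshold on level
$i$, and put $\tau_0:=1$. Add \emph{reference} sources $r_1,\ldots,r_D$. One
value of $r_i$, called \emph{regular}, has ratio $\tau_{i-1}/\tau_i$.
\begin{itemize}
\item For odd $i$ this ratio is above $1$. The regular value is $1$, and the
  value $0$ has ratio $1/(1+\rho)$.
\item For even $i$ this ratio is below $1$. The regular value is $0$, and the
  value $1$ has ratio $1+\rho$.
\end{itemize}
The regular ratios lie between $1/(1+3\delta)$ and $1+3\delta$. Hence, by
\eqref{eq:rare}, each reference is irregular with probability $O(\delta/\rho)$
in either state. Also, all values of all sources introduced so far have ratios
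in $[1/(1+\rho),1+\rho]$.

Give every test on level $i$ the additional parents $r_1,\ldots,r_i$, and set
its threshold to $1$. We call the result the \emph{plain version} of the
quantified circuit.

\begin{claim}
  \label{cl:plain}
  If $r_1,\ldots,r_i$ are regular, then every test on a level up to $i$ has the
  value given in Claim~\ref{cl:gate}.
\end{claim}

\begin{proof}
  By induction on $i$, the cell of a test on level $i$ is the product of its
  old cell and the event that $r_1,\ldots,r_i$ are regular. The ratio of that
  event telescopes to $1/\tau_i$.
\end{proof}

\paragraph{From test circuits to networks}
Take any plain test circuit with top level $D$. For each node $v$ create the
agents $(v,i)$ for $\lev(v)\le i\le\max\{\lev(v),D-1\}$, and join consecutive
ones into a path. We say that $(v,i)$ is in \emph{layer} $i$. If $v$ is a
source, give its signal to $(v,0)$. If $v$ is a test, join $(v,\lev(v))$ to
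$(v',\lev(v)-1)$ for each parent $v'$. All edges are undirected, and no other
agent has a signal.

\begin{claim}
  \label{cl:embed}
  Agent $(v,i)$ acts $0$ before time $i$, and her action at time $i$ is the
  value of $v$. This stays true if edges are added within layers.
\end{claim}

\begin{proof}
  We use induction on time. At a time $t<i$, the agent has no signal, and all
  her neighbors are in layers $t$ or higher. She has therefore seen only
  actions that are identically $0$, and she acts $0$. At time $i>0$, her only
  informative observations are the actions taken in layer $i-1$ at time $i-1$.
  If $i=\lev(v)$, these are the values of the parents of $v$, and she acts as
  the test does. If $i>\lev(v)$, she has seen just the value of $v$. She
  repeats it, by \eqref{eq:positive} or because it is identically $0$. At time
  $0$, an agent with a signal announces it.
\end{proof}

\section{Average-case hardness: Proof of Theorem~\ref{thm:average}}
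\label{sec:average}

Take a quantified circuit that computes $w\oplus\Phi(\xi)$. Its variables are a
new variable $w$, the free variables $\xi$, and the bound variables of $\Phi$.
By padding, assume that its size $n$ exceeds a large constant depending on
$\eps$. Let $K:=\lceil8/\eps\rceil$. Let $m$ be the power of two in
$[n^K,2n^K)$, let $\eta$ be the largest power of two not exceeding $c_0/n$, and
set
\begin{align*}
  q:=1024/m\;,\qquad\delta:=2q/\eta^2=O(n^{2-K})\;,\qquad\rho:=1\;.
\end{align*}

\paragraph{Weak bit gadget}
The gadget has sources $z$ and $w_j^+,w_j^-$ for $j=1,\ldots,m$, with
\begin{align*}
  (p_0,p_1)=
  \begin{cases}
    (\frac12-q,\ \frac12+q)&\text{for }z\;,\\
    (q,\ 2q)&\text{for }w_j^+\;,\\
    (1-2q,\ 1-q)&\text{for }w_j^-\;.
  \end{cases}
\end{align*}
For each $j$ it has a plain test $w_j$ with parents $z,w_j^+,w_j^-$.

\begin{claim}
  \label{cl:weak}
  The tests $w_1,\ldots,w_m$ have the following properties.
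  \begin{enumerate}[(a)]
  \item Complementing all of them turns their joint law in state $b$ into
    their joint law in state $1-b$.
  \item The law of each $w_j$ satisfies \eqref{eq:variable}.
  \item In either state, $\theta$ can be recovered from $(w_1,\ldots,w_m)$ with
    probability at least $0.99$.
  \end{enumerate}
\end{claim}

\begin{proof}
  The pair $(w_j^+,w_j^-)$ has ratio above $2$ if both bits are $1$, below
  $1/2$ if both are $0$, and exactly $1$ otherwise. Both ratios of $z$ lie in
  $(1/2,2)$. So $w_j$ is the majority of its three parents. The map
  $(z,w_j^+,w_j^-)\mapsto(1-z,1-w_j^-,1-w_j^+)$ exchanges the laws in the two
  states and complements every $w_j$. This proves (a).

  The bits $w_j^+,w_j^-$ are both equal to $\theta$ with probability
  $2q(1-q)$, and both equal to $1-\theta$ with probability $q(1-2q)$.
  Therefore
  \begin{align*}
    \Pr\nolimits_1[w_j=1]=\tfrac12+\tfrac q2+q\Pr\nolimits_1[w_j^+\ne w_j^-]\;.
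  \end{align*}
  Together with (a) and $\eta^2\delta=2q$, this proves (b).

  Given $\theta$ and $z$, the number of $j$ with $w_j\ne z$ is binomial. Its
  mean is $2048(1-q)$ if $z\ne\theta$, and $1024(1-2q)$ if $z=\theta$. By
  Chebyshev's inequality, it is within $500$ of its mean with probability at
  least $0.99$. In that case $z$ is the majority value of the $w_j$, and
  $\theta\ne z$ exactly when more than $1536$ of them differ from $z$.
\end{proof}

\paragraph{The reduction}
Make each variable other than $w$ a source with
$(p_0,p_1)=(\frac12-q,\frac12+q)$. These sources are shared by the entire
construction. A \emph{block} consists of:
\begin{itemize}
\item One weak bit gadget.
\item One set of noise sources and references for the quantified circuit.
\item For each $j=1,\ldots,m$, a copy of all the tests of the plain version,
  raised by one level, with the test $w_j$ in place of the source $w$.
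\end{itemize}
Take $n$ blocks that are disjoint except for the shared variables. Add a plain
test $u$ on a new top level $t$. Its parents are the variables $\xi$ and the
$nm$ copies of the output gate. Finally, turn this circuit into a network by
Claim~\ref{cl:embed}.

Each copy contributes $O(n)$ nodes, and there are $O(n)$ layers, so
\begin{align*}
  nm\le N=O(n^3m)=O(n^{K+3})\;.
\end{align*}
All ratios of signal values lie in $[1/2,2]$. Every signal value has
probability at least $q\ge1/N$ in both states. For the references this follows
from the formulas preceding \eqref{eq:rare}, which give a lower bound of
$\delta/3$. This proves (i).

\paragraph{Analysis}
The function computed by a test depends only on the joint law of its parents
in the two states. In the $j$th copy, $w_j$ is independent of the other
variables, the noise sources and the references, given $\theta$. By
Claim~\ref{cl:weak}(b), that copy therefore behaves just as if $w_j$ were a
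source, and Claim~\ref{cl:plain} applies to it. Let $y$ be the noise source of
the output gate in a block. If the references of the block are regular, its
outputs are
\begin{align}
  \label{eq:outputs}
  \big(w_j\oplus\Phi(\xi)\big)\wedge y\;,\qquad j=1,\ldots,m\;.
\end{align}

Define $\cD_b$ to consist of $n$ independent strings of length $m$. Each is all
zeros with probability $\eta$, and otherwise has the law of
$(w_1,\ldots,w_m)$ in state $b$. The probabilities involved are dyadic, so
$\cD_b$ can be sampled exactly in polynomial time.

By Claim~\ref{cl:embed}, agent $u$ sees zeros before time $t-1$, and then the
values of her parents. By \eqref{eq:outputs} and Claim~\ref{cl:weak}(a), these
values differ from the ideal distribution in (iii) for only three reasons:
\begin{itemize}
\item Some reference may be irregular. This has probability $O(n^2\delta)$.
\item In state $1$, each $y$ is $0$ with probability $\eta(1-\delta)$ rather
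  than $\eta$. This costs at most $n\eta\delta$ in total variation.
\item The vector $\xi$ is not exactly uniform. This costs at most $nq$.
\end{itemize}
The total is $O(n^{4-K})$. Since $(K+3)(1-\eps)\le K-5$, we have
$N^{-1+\eps}=\Omega(n^{5-K})$, and (iii) follows for large $n$.

For (ii), note that $u$ sees $\xi$, which determines $\Phi(\xi)$. She could
remove the mask in each block, apply Claim~\ref{cl:weak}(c), and take a
majority vote over the blocks. A block votes correctly if its references are
regular, $y=1$, and the recovery in Claim~\ref{cl:weak}(c) works. Given
$\theta$, these events are independent across blocks and have probability at
least $0.9$. By Hoeffding's inequality the vote errs with probability at most
$\exp(-0.32n)$, and the Bayesian action does no worse. Writing $\mu=\mu(u,t)$,
we get
\begin{align*}
  \EE|\mu-\theta|=2\EE[\mu(1-\mu)]\le2\EE\min\{\mu,1-\mu\}\le2\exp(-0.32n)\;.
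\end{align*}
By Markov's inequality, $|\mu-\theta|>\exp(-n/10)$ has probability at most
$\exp(-n/10)$. This gives (ii) with $c=1/(K+4)$.\qed

\paragraph{Proof of Corollary~\ref{cor:average}}
Suppose that an algorithm succeeds on the network built from $\Phi$. Given
$\xi$, draw a uniform bit $b$ and a sample $Z$ from $\cD_b$. Run the algorithm
on the history that consists of zeros followed by $(\xi,Z)$, and output its
answer plus $b$ modulo $2$.

For uniform $\xi$, this is exactly the ideal experiment in (iii), with
$\theta=b\oplus\Phi(\xi)$. Our output equals $\Phi(\xi)$ precisely when the
algorithm outputs $\theta$. This has probability at least
$\frac12+\frac12N^{-1+\eps}$. If the algorithm predicts $A(u,t)$ instead, then
by (ii) we lose only a further $\exp(-N^c)$, which is at most
$\frac14N^{-1+\eps}$ for large $n$.

For (a), take $\Phi$ without free variables. A majority vote over polynomially
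many runs decides $\Phi$ with bounded error, so $\PSPACE=\BPP$.

For (b), we use the standard worst-case to average-case reduction for
$\PSPACE$, which combines a self-correctible complete
problem~\cite{BFNW93, TV07} with Yao's XOR lemma~\cite{GNW11}. It gives Boolean
functions $f_n$ on polynomially many bits, computable in polynomial space, with
the following property. If, for some polynomial $P$ and all large $n$, a
circuit of size $P(n)$ agrees with $f_n$ on a $1/2+1/P(n)$ fraction of inputs,
then $\PSPACE\subseteq\Ppoly$. By~\cite{SM73}, a quantified formula
$\Phi_n(\xi)$ that computes $f_n$ can be constructed in polynomial time. Let
$\Pi_n$ be its network. If small circuits succeed on $\Pi_n$, then the
procedure above, with its best choice of coins, gives small circuits that
approximate $f_n$ in this sense.\qed

\section{$\EXP$-hardness of the consensus: Proof of Theorem~\ref{thm:exp}}
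\label{sec:exp}

\paragraph{The deletion process}
Let $W$ be an integer matrix whose rows $a$ and columns $b$ are indexed by all
bit strings of two given lengths. Start with the sets $I_0$ of all rows and
$J_0$ of all columns, and define
\begin{align*}
  I_{j+1}:=\Big\{a\in I_j:\sum_{b\in J_j}W(a,b)>0\Big\}\;,\qquad
  J_{j+1}:=\Big\{b\in J_j:\sum_{a\in I_j}W(a,b)>0\Big\}\;.
\end{align*}
Call $W$ \emph{strict} if none of the sums in this definition is ever zero. A
pair $(a,b)$ \emph{survives} if it lies in $I_j\times J_j$ for all $j$.

A circuit of NAND gates \emph{represents} $W$ if the following holds. Its
variables are the bits of $a$, $b$ and an integer $0\le e<2^\kappa$, where
$|W(a,b)|\le2^{\kappa-2}$ for all $a,b$. Its output gate $h$ has a single
input, and
\begin{align*}
  h^*(a,b,e)=1\quad\Longleftrightarrow\quad e<3\cdot2^{\kappa-2}+W(a,b)\;.
\end{align*}
If $X$ consists of all $(a,b,e)$ with a fixed $a$ and with $b\in J_j$, then
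\begin{align}
  \label{eq:rowsum}
  \pi_h(X)=\frac34+\frac1{|X|}\sum_{b\in J_j}W(a,b)\;.
\end{align}
The same holds with rows and columns exchanged.

\paragraph{Dialogue gadget}
Let $W$ be strict and represented by a circuit of size $n$, and let $k\ge1$.
For a small enough absolute constant $c_1$, put
\begin{align*}
  \gamma:=c_12^{-n-k}/n\;,\qquad\eta:=\rho:=\gamma\;,\qquad\delta:=\gamma^2\;.
\end{align*}
Take the plain version of the circuit, with top level $D$, giving the variables
$(p_0,p_1)=(\frac12-\eta^2\delta,\frac12+\eta^2\delta)$. Let $\omega$ denote the
values of its sources, of which there are at most $3n$. Choose any rational
$M\ge1+6n\gamma$. Then $M\ge(1+\rho)^{3n}$, so
\begin{align}
  \label{eq:omega}
  M^{-1}\le\lambda(\omega)\le M\qquad\text{for all }\omega\;.
\end{align}
Add three more sources, with the following ratios.
\begin{center}
  \renewcommand{\arraystretch}{1.2}
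  \begin{tabular}{|c|c|c|}
    \hline
    source&ratio of the value $1$&ratio of the value $0$\\ \hline
    $s$&$M^4$&$1/2$\\ \hline
    $\bar s$&$2$&$M^{-4}$\\ \hline
    $\ell$&$2$&$M^{-2}$\\ \hline
  \end{tabular}
\end{center}
Replace the output test $h$ by two plain tests on level $D$, called Alice and
Bob. Both have as parents the probe of $h$, all the references, $s$ and
$\bar s$. In addition, Alice has the bits of $a$ and Bob has the bits of $b$.
The source $\ell$ is not a parent of any test.

Turn this circuit into a network by Claim~\ref{cl:embed}, and add these edges
within layers:
\begin{itemize}
\item An edge between Alice and Bob.
\item An edge between $(s,i)$ and every agent $(v,i)$ with
  $v\notin\{s,\bar s\}$, for each $i<D$.
\end{itemize}
The network is connected and has $O(nD)$ agents. The \emph{crowd} consists of
everyone except Alice, Bob and the $D$ agents $(\bar s,i)$. No agent
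$(\bar s,i)$ has a neighbor in the crowd.

\paragraph{Analysis: The crowd}
Call an action \emph{late} if it is taken by a crowd agent of layer $i$ after
time $i$, or by Alice or Bob at time $D$ or later. By Claim~\ref{cl:embed},
whoever takes a late action knows $s$. The same claim describes all the other
actions of the crowd, Alice and Bob, and shows that they do not depend on
$\bar s$.

From time $D$ on, Alice and Bob also know $\bar s$. By \eqref{eq:omega}, every
configuration with $s=\bar s=1$ has ratio above $1$. Hence
\begin{align}
  \label{eq:loud}
  \text{if $s=\bar s=1$, then all late actions of Alice and Bob are $1$.}
\end{align}

\begin{claim}
  \label{cl:crowd}
  Suppose that $s=1$. Let $v$ be a crowd agent in layer $i$, and let $t>i$. If
  all late actions that $v$ observed before time $t$ were $1$, then her cell at
  time $t$ has ratio at least $M$, so she acts $1$.
\end{claim}

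\begin{proof}
  We use induction on $t$. By \eqref{eq:loud} and the induction hypothesis, all
  late actions before time $t$ are $1$ in every configuration with
  $s=\bar s=1$.

  Take any configuration in the cell of $v$. It has $s=1$. Change $\bar s$ to
  $1$, keeping $\omega$ and $\ell$. The late actions that $v$ observes are then
  still all $1$, and the rest of her view does not depend on $\bar s$. So the
  new configuration also lies in her cell.

  Now split the cell according to $(\omega,\ell)$. In each nonempty part,
  either $\bar s=1$ or $\bar s$ is unconstrained. So $\bar s$ contributes a
  factor of at least $1$, and the part has ratio at least
  $M^4\cdot M^{-2}\cdot M^{-1}=M$. Apply \eqref{eq:avg}.
\end{proof}

In particular, if $s=1$ and all late actions of Alice and Bob before time $t$
are $1$, then all late actions of the crowd up to time $t$ are $1$.

\paragraph{Analysis: The dialogue}
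Let $\Omega$ be the event that $s=1$, $\bar s=0$, all references are regular,
and the probe of $h$ is $1$. By Claim~\ref{cl:plain}, the last condition may be
replaced by $Q_h$. At time $D$, both Alice and Bob know whether $\Omega$ holds.

\begin{claim}
  \label{cl:dialogue}
  On $\Omega$, Alice and Bob both act $1$ at all the times $D,\ldots,D+j-1$ if
  and only if $(a,b)\in I_j\times J_j$.
\end{claim}

\begin{proof}
  The case $j=0$ is trivial. Assume the claim for $j$, and take a configuration
  in $\Omega$ with $(a,b)\in I_j\times J_j$. We show that the cell of Alice at
  time $D+j$ is the set $E$ of all configurations in $\Omega$ that have the
  same row $a$ and a column in $J_j$.

  A configuration in her cell lies in $\Omega$ and has row $a$. In it, Bob acted
  $1$ at the times $D,\ldots,D+j-1$. So did Alice, since her past actions are
  determined by her view. By the induction hypothesis, its column is in $J_j$.

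  Conversely, in all configurations of $E$, Alice and Bob take the same actions
  before time $D+j$. The neighbors of Alice in the crowd show her the same
  values at time $D-1$, and by Claim~\ref{cl:crowd} they act $1$ afterwards.
  The actions of the agents $(\bar s,i)$ are determined by $\bar s$ and the
  earlier actions of Alice and Bob. So her view is the same throughout $E$.

  In $\lambda(E)$, the factors of $s$ and $\bar s$ cancel, and $\ell$ is
  unconstrained. The references contribute $1/\tau_D$. With $X$ as in
  \eqref{eq:rowsum}, Claim~\ref{cl:read} gives
  \begin{align*}
    \lambda(E)
    =\frac{1+\eta\delta\big(\pi_h(X)+O(n\eta)\big)}{1+\frac34\eta\delta}\;.
  \end{align*}
  Since $W$ is strict and $|X|\le2^n$, we have $|\pi_h(X)-\frac34|\ge2^{-n}$.
  This exceeds the error term $O(n\eta)$ when $c_1$ is small. Hence Alice acts
  $1$ at time $D+j$ exactly when $a\in I_{j+1}$. The same argument applies to
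  Bob.
\end{proof}

\begin{claim}
  \label{cl:limit}
  Let $u:=(s,D-1)$, and suppose that $\Omega$ holds and $\ell=0$. If $(a,b)$
  survives, then $\mu(u,\infty)\ge M/(M+1)$ and the consensus is $1$. Otherwise
  $\mu(u,\infty)\le1/(M+1)$ and the consensus is $0$.
\end{claim}

\begin{proof}
  If $(a,b)$ survives, then all late actions of Alice and Bob are $1$, and
  Claim~\ref{cl:crowd} applies to $u$ at all times from $D$ on. Otherwise, Alice
  or Bob takes a late action $0$. Agent $u$ sees it and knows that $s=1$, so by
  \eqref{eq:loud} she learns that $\bar s=0$. Her neighbor $(\ell,D-1)$ has
  shown her that $\ell=0$. From then on, every configuration in her cell has
  ratio $M^{-2}\lambda(\omega)\le M^{-1}$. In both cases
  Proposition~\ref{prop:upper}(c) says that the final action of $u$ is the
  consensus.
\end{proof}

If we choose $M=1+6n\gamma$, then the hypotheses of Claim~\ref{cl:limit} are
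typical. By \eqref{eq:rare}, each of the events $s=0$, $\bar s=1$ and $\ell=1$
has probability $O(n\gamma)$. So does the event that $y_h=0$ or some reference
is irregular. Moreover, $(a,b)$ is within total variation distance $O(n\gamma)$
of uniform. For small $c_1$ it follows that, for every set $B$ of pairs,
\begin{align}
  \label{eq:typical}
  \Pr\big[\Omega\text{ holds, }\ell=0\text{ and }(a,b)\in B\big]
  \ge\frac{|B|}{|I_0|\,|J_0|}-2^{-k-1}\;.
\end{align}

\paragraph{The reduction}
Consider a directed graph without loops whose nodes $v$ have thresholds
$\thr(v)\in\{0,1,2,3\}$. A node \emph{fires} once at least $\thr(v)$ of its
in-neighbors have fired. We first encode a computation by such a graph, in the
usual way.

Take an exponential-time machine for the complement of $L$, and its computation
table on input $w$. Each entry after the first row is a fixed function of three
entries of the previous row, and a designated entry of the last row records
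acceptance. For each entry and symbol, create a \emph{symbol node}. In the
first row it has no incoming arcs, and its threshold is $0$ if the symbol is
correct and $1$ otherwise. For each later entry and each triple of symbols,
create a node with threshold $3$ and with arcs from the three corresponding
symbol nodes of the previous row. It has one outgoing arc, to the symbol node
that the triple determines. Symbol nodes after the first row have threshold
$1$. By induction, the symbol nodes that fire are exactly those of the true
table. In particular, the accepting node fires if and only if $w\notin L$.

Add \emph{copies} until there are $2^\nu-1$ nodes. A copy has threshold $1$ and
a single arc, coming from the accepting node. Label the nodes by the $\nu$-bit
strings other than a special string $\circ$. The rows of $W$ are all $\nu$-bit
strings, and its columns are all pairs of such strings. We denote the column
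$(\circ,\circ)$ by $\circ$ as well. A column that is neither $\circ$ nor an arc
is \emph{idle}. In-degrees are bounded by a constant, so there are $O(2^\nu)$
arcs. We can therefore choose $\nu$, polynomial in $|w|+k$, so that all but a
$2^{-k-2}$ fraction of the rows are copies, and all but a $2^{-k-2}$ fraction
of the columns are idle.

Write $d^-(v)$ and $d^+(v)$ for the in-degree and out-degree. The nonzero
entries of $W$ are:
\begin{align*}
  &W(v,b)=4\;,\quad W(v',b)=2\;,\quad W(\circ,b)=-3
  &&\text{for each arc }b=(v,v')\;,\\
  &W(\circ,b)=1&&\text{for each idle column }b\;,\\
  &W(v,\circ)=2\thr(v)-1-2d^-(v)-4d^+(v)&&\text{for each node }v\;,\\
  &W(\circ,\circ)=16\cdot4^\nu\;.
\end{align*}

\begin{claim}
  \label{cl:matrix}
  The matrix $W$ is strict. Idle columns are never deleted, and a node is
  eventually deleted if and only if it fires.
\end{claim}

\begin{proof}
  The entry $W(\circ,\circ)$ exceeds the sum of the absolute values of the
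  other entries in its row, and likewise in its column. So the row $\circ$ and
  the column $\circ$ always have positive sums. An idle column always has sum
  $1$.

  The sum of an arc $(v,v')$ is $3$ or $1$ while $v$ is present, and $-1$ or
  $-3$ afterwards. Thus an arc is deleted exactly one step after its tail.
  Consequently, while a node $v$ is present, so are all its outgoing arcs. Its
  sum is then $2\thr(v)-1-2i$, where $i$ is the number of its deleted incoming
  arcs. This is odd, and it is negative exactly when $i\ge\thr(v)$.
\end{proof}

The entries of $W$ are computable in polynomial time. So we can construct a
polynomial-size circuit that represents $W$ with $\kappa=2\nu+6$, and build its
dialogue gadget. Let $B$ be the set of pairs made of a copy and an idle column.
It contains all but a $2^{-k-1}$ fraction of the pairs. By
Claim~\ref{cl:matrix}, a pair in $B$ survives if and only if $w\in L$.

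For part (a), take $M=1+6n\gamma$ and combine Claim~\ref{cl:limit} with
\eqref{eq:typical}. For part (b), take $M=2^k$ and $u=(s,D-1)$. Output a
configuration with $s=1$, $\bar s=\ell=0$, regular references, all noise
sources equal to $1$, and $(a,b)\in B$. Claim~\ref{cl:limit} then gives
$|\mu(u,\infty)-L(w)|\le2^{-k}$.\qed

\section{Exponential convergence time: Proof of Theorem~\ref{thm:time}}
\label{sec:time}

We apply the dialogue gadget to a matrix that unravels slowly and has a very
small circuit.

\paragraph{The matrix}
Identify rows and columns with the integers $0,\ldots,2^\nu-1$, and put
$\circ:=2^\nu-1$. For $a,b<\circ$ let
\begin{align*}
  W(a,b):=
  \begin{cases}
    4&\text{if }a=b\;,\\
    2&\text{if }a=b+1\;,\\
    0&\text{otherwise,}
  \end{cases}
  \qquad W(\circ,b):=-3\;,\qquad W(a,\circ):=-5\;,
\end{align*}
and let $W(\circ,\circ):=2^{\nu+3}$. As before, the row and the column $\circ$
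always have positive sums. All other sums are odd, so $W$ is strict. A column
$b<\circ$ is deleted one step after row $b$. Row $0$ has sum $-1$ at the start.
A row $0<a<\circ$ has sum $1$ until column $a-1$ is deleted, and then it has
sum $-1$. Therefore, for $a,b<\circ$,
\begin{align}
  \label{eq:unravel}
  a\in I_j\iff j\le2a\;,\qquad b\in J_j\iff j\le2b+1\;.
\end{align}

\paragraph{The circuit}
We claim that $W$ is represented, with $\kappa=\nu+5$, by a circuit of size
$O(\nu)$ and constant depth. The value of $W(a,b)$ is determined by the
conditions $a=\circ$, $b=\circ$, $a=b$ and $a\equiv b+1\pmod{2^\nu}$. Each is a
conjunction of $O(\nu)$ constraints on at most four bits. For the last one,
numbering the bits from the least significant, the constraints are $a_0\ne b_0$
and $a_{i+1}\oplus b_{i+1}=b_i\wedge\lnot a_i$.

The bound $3\cdot2^{\kappa-2}+W(a,b)$ takes six values, and the binary
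expansion of each consists of $O(1)$ runs of equal digits. We can compare $e$
with such a number run by run, using $O(1)$ AND and OR gates of unbounded
fan-in, together with negations. Converting everything to NAND gates changes
the size and the depth by constant factors.

\paragraph{Analysis}
Build the dialogue gadget with $k=\nu$ and $M=1+6n\gamma$. Since $D=O(1)$, we
have $\nu\le N=O(\nu)$. By \eqref{eq:typical}, with probability
$1-O(2^{-\nu/2})$ the event $\Omega$ holds, $\ell=0$, and
$2^{\nu/2}\le a,b<\circ$. In that case, \eqref{eq:unravel} and
Claims~\ref{cl:crowd} and~\ref{cl:dialogue} show that Alice, Bob and the whole
crowd act $1$ at every time from $D$ to $2^{\nu/2}$. Only $D$ agents are left
out. By \eqref{eq:unravel} the pair $(a,b)$ does not survive, so the consensus
is $0$ by Claim~\ref{cl:limit}.\qed

\section{Upper bounds: Proof of Proposition~\ref{prop:upper}}
\label{sec:upper}

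Call $\Pr[A(v,t)=\theta]$ the \emph{accuracy} of $v$ at time $t$. An action is
an optimal guess given the view. So an agent is at least as accurate as she was
one step earlier, and at least as accurate as anyone she observes was one step
earlier.

\paragraph{Copying a neighbor}
Let $U$ be the set of agents who have signals and are within directed distance
$t$ of $u$. The action $A(u,t)$ is a function of their signals. Bounding the
total variation distance between two product measures, we get
\begin{align*}
  \Pr[A(u,t)=\theta]-\frac12
  \le\sum_{v\in U}\frac{p_1(v)-p_0(v)}2
  =\sum_{v\in U}\Big(\Pr[S(v)=\theta]-\frac12\Big)\;.
\end{align*}
If $U$ is empty, any guess will do. Otherwise, choose the $v\in U$ with the
largest summand. If $v=u$, output $S(u)$. If not, output $A(v',t-1)$, where
$v'$ follows $u$ on a shortest path to $v$. By monotonicity along this path,
$A(v',t-1)$ is at least as accurate as $S(v)$. This proves (a).

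\paragraph{Polynomial space}
To compute the belief of $v$ at time $t$ from her view, enumerate all
configurations. For each one, recursively compute the actions before time $t$
of the agents she observes, one at a time, and compare the result with her
view. Add up the probabilities of the matching configurations in each state.
To compute an action in a given configuration, first compute the relevant view
recursively, and then the belief. The recursion has depth $O(t+1)$. Each call
stores a constant number of configurations, views, counters and sums. The sums
have a common denominator of polynomial length. This proves (b).

\paragraph{The limit}
At each time, the cells of an agent partition the set of at most $2^N$
configurations. The partition determines her belief and action as functions of
the configuration, and it is refined as time passes. If no partition changes in
some step, then no action function changes, and so no partition ever changes
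again. Each partition is properly refined fewer than $2^N$ times. Hence the
process is constant from time $N2^N$ on, and maintaining all partitions until
then takes exponential time.

In a connected undirected network, monotonicity implies that all final
accuracies are equal. If $u$ and $v$ are neighbors, the final action of $v$ is
therefore an optimal guess on every final cell of $u$. Whenever this action is
$0$, we have $\mu(u,\infty)\le1/2$, and $u$ also acts $0$. By symmetry the two
final actions coincide. This proves (c).\qed

\section{Conclusion}
\label{sec:conclusion}

Our networks are carefully designed. They have agents of large degree, and
their signals have different distributions. In
Theorems~\ref{thm:exp} and~\ref{thm:time}, some signal probabilities are also
exponentially close to each other, or to zero and one. We do not know whether
convergence can take exponential time when all agents have the same fixed
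signal distribution, or whether average-case hardness holds for bounded degree
or for random graphs.

We have treated only noiseless binary actions. The average-case question for
noisy actions, raised in~\cite{HJMR21}, is not settled by our proofs. Neither
is $\PSPACE$-hardness when agents reveal their exact beliefs, which was left
open in~\cite{HJMR19}. Our probes hide their inputs by rounding a belief to one
bit, and that model would need another way of hiding them.

\end{document}
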